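\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tf}{\mathsf{T_f}}
\newcommand{\refl}{\hookrightarrow}

\title[A short calculation for transfinite sequences]{A short calculation of
the maximal order type of transfinite sequences with finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chopra and Pakhomov determined the maximal order type of the sequences with
finite range and length less than $\omega^\omega$ over an arbitrary
well-quasi-order. We give a short proof of their theorem that works directly
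with sequences. Its main step is a padding construction which shows that the
order type in question satisfies $\omega^\theta\le\theta$. No trees, widths,
finite powersets or multiset orders are needed, and the fixed points of the
epsilon function require no construction of their own. Their results on
indecomposable sequences and leaf-labelled trees, including the width, follow
from the same lemmas. We also correct the values stated for a one-element
alphabet.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{maximal order type} $o(Q)$ of a well-quasi-order (wqo) $Q$ is the
largest ordinal obtained by extending $Q$ to a linear order. De Jongh and Parikh
\cite{dJP} proved that it exists. Their work and that of Schmidt \cite{Schmidt}
determine it for the basic constructions on wqos, among them Higman's order on
finite sequences \cite{Higman}. The few facts we need from this theory are
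collected in Section~\ref{sec:wqo}.

Infinite sequences over a wqo need not form a wqo \cite{Rado}, but those with
finite range do. Erd\H{o}s and Rado \cite{ER} proved this for lengths bounded
below $\omega^\omega$, and Nash-Williams \cite{NW} proved it in general. Altman
\cite{Altman} obtained upper bounds on maximal order types from the first of
these proofs. Chopra and Pakhomov \cite{CP} then found the exact value for the
order $s^F_{\omega^\omega}(Q)$ of all sequences with finite range and length
less than $\omega^\omega$. For $o(Q)\ge2$ their main theorem states that
\[
  o\bigl(s^F_{\omega^\omega}(Q)\bigr)=\bar\varepsilon(-2+o(Q)),
\]
where $\bar\varepsilon$ enumerates the epsilon numbers while skipping its own
fixed points.

Their proof first treats an order on finite leaf-labelled trees, then identifies
the trees with the indecomposable sequences, and finally passes to all
sequences. The calculation for trees rests on an upper bound for the type and a
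lower bound for the width of finite powersets \cite{Abriola}. It also needs a
special construction for two labels, and another at the fixed points of
$\alpha\mapsto\varepsilon_\alpha$. The latter uses the type of the multiset
order \cite{VRW} and a further theorem on widths \cite{DSS}.

In Section~\ref{sec:sequences} we prove the theorem without these ingredients.
The right-hand side above is the least epsilon number that exceeds $o(Q)$ and
all earlier values. For the upper bound, we show that the sequences omitting a
given one are built by operations that cannot reach such an epsilon number. For
the lower bound, the only real task is to show that the type $\theta$ of a
suitable suborder is an epsilon number. We take $\theta$ sequences that witness
this type and use them as the exponents of Cantor normal forms. After padding
with zeros, this gives $\omega^\theta$ sequences in the same suborder, and so
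$\omega^\theta\le\theta$. The padding is adapted from codings in \cite{CP} and
\cite{Freund}. What is new is that we apply it once, to a maximal linearization
of the order itself, instead of recursively along a notation system.

In Section~\ref{sec:trees} we recover the results of \cite{CP} on trees, which
play no part in the main proof. Section~\ref{sec:related} gives a more detailed
account of what is taken from earlier work.

\section{Well-quasi-orders}
\label{sec:wqo}

\subsection{Orders and maximal order types}

Let $X$ be a quasi-order. We write $x\equiv y$ if $x\le y\le x$, and we put
$L_X(x)=\{y\in X: x\not\le y\}$. A sequence $x_1,x_2,\dots$ is \emph{bad} if
$x_i\not\le x_j$ whenever $i<j$, and $X$ is a \emph{wqo} if it has no infinite
bad sequence. Thus $X$ is a wqo exactly when every $L_X(x)$ is. A map
$h\colon P\to X$ is \emph{order-reflecting} if $h(p)\le h(p')$ implies
$p\le p'$, and $P\refl X$ means that such a map exists.

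For a wqo $X$, the ordinal $o(X)$ is the largest order type of a linear
extension of $X/{\equiv}$. We write $X^*$ for the finite sequences over $X$
under Higman's embedding order, and $\oplus$ for the natural sum. The following
classical facts are all that the main proof takes from the literature.

\begin{proposition}
\label{prop:classical}
Let $X$ and $Y$ be wqos.
\begin{enumerate}
\item $o(X)\refl X$. If $P\refl X$, then $P$ is a wqo and $o(P)\le o(X)$.
\item $o(X)=\sup_{x\in X}\bigl(o(L_X(x))+1\bigr)$.
\item If a quasi-order $Z$ is the union of its suborders $X$ and $Y$, then $Z$
is a wqo and $o(Z)\le o(X)\oplus o(Y)$.
\item $X^*$ is a wqo and $o(X^*)\le\omega^{\omega^{o(X)+1}}$.
\end{enumerate}
\end{proposition}

For (1)--(3) see \cite{dJP}, and for (4) see \cite{Higman} and
\cite[Theorem~2.9]{Schmidt}.

\subsection{Epsilon numbers}

An \emph{epsilon number} is an ordinal $\varepsilon$ with
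$\omega^\varepsilon=\varepsilon$. The ordinals below it are closed under
$\oplus$ and $\omega$-exponentiation. As usual, $\varepsilon_\alpha$ denotes the
increasing enumeration of the epsilon numbers.

\begin{definition}
\label{def:g}
Let $\bar\varepsilon(\alpha)=\varepsilon_{\alpha+1}$ if $\alpha=\delta+n$ with
$\varepsilon_\delta=\delta$ and $n<\omega$, and let
$\bar\varepsilon(\alpha)=\varepsilon_\alpha$ otherwise. For $\gamma\ge2$ put
$g(\gamma)=\bar\varepsilon(-2+\gamma)$.
\end{definition}

We use $g$ only through the following description, which is also noted in
\cite[Section~3.2.1]{CP}.

\begin{lemma}
\label{lem:g}
For $\gamma\ge2$, the ordinal $g(\gamma)$ is the least epsilon number that
exceeds $\gamma$ and every $g(\beta)$ with $2\le\beta<\gamma$.
\end{lemma}

\begin{proof}
We induct on $\gamma$, starting from $g(2)=\varepsilon_0$. The ordinals $\alpha$
and $\alpha+1$ always fall under the same clause of Definition~\ref{def:g}. So
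$g(\gamma+1)$ is the next epsilon number after $g(\gamma)$, and it exceeds
$\gamma+1$ since $g(\gamma)>\gamma$. If $\gamma$ is a limit, the earlier values
of $g$ lie below $\varepsilon_\gamma$ and are cofinal in it. The required number
is then $\varepsilon_\gamma$ if $\varepsilon_\gamma>\gamma$, and
$\varepsilon_{\gamma+1}$ if $\varepsilon_\gamma=\gamma$. In both cases it is
$g(\gamma)$.
\end{proof}

\section{Transfinite Sequences with Finite Range}
\label{sec:sequences}

\subsection{Sequences and atoms}

A \emph{sequence} over a quasi-order $Q$ is a map $\sigma$ from a non-zero
ordinal $|\sigma|$, its \emph{length}, to $Q$. We say that $\sigma$
\emph{embeds} in $\tau$, and write $\sigma\preceq\tau$, if there is a strictly
increasing $h\colon|\sigma|\to|\tau|$ with $\sigma(\xi)\le\tau(h(\xi))$ for all
$\xi$. This implies $|\sigma|\le|\tau|$. We abbreviate by
$S(Q)=s^F_{\omega^\omega}(Q)$ the order of all sequences with finite range and
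length less than $\omega^\omega$. The elements of $Q$ are called \emph{letters}
and are identified with the sequences of length $1$.

Concatenation is written as a product, and $\sigma^\omega=\sigma\sigma\sigma\cdots$.
Finite and infinite products are monotone in their factors. The set $S(Q)$ is
closed under finite products and $\omega$-powers, and
$|\sigma|<|\sigma^\omega|$.

\begin{definition}
An \textbf{atom} is a letter or a sequence $\sigma^\omega$ with
$\sigma\in S(Q)$. A sequence is \textbf{indecomposable} if it embeds in each of
its non-empty tails.
\end{definition}

Every atom is indecomposable, because a non-empty tail of $\sigma^\omega$ still
contains $\omega$ full copies of $\sigma$.

\begin{lemma}
\label{lem:compare}
Let $a,a_1,\dots,a_k$ be indecomposable, and let $\tau_1,\dots,\tau_l$ be any
sequences.
\begin{enumerate}
\item If $a\preceq\tau_1\cdots\tau_l$, then $a$ embeds in some $\tau_j$.
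\item $(a_1\cdots a_k)^\omega\preceq(\tau_1\cdots\tau_l)^\omega$ if and only if
every $a_i$ embeds in some $\tau_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The last factor that the embedding meets receives a non-empty tail of $a$.

(2) Put $\tau=\tau_1\cdots\tau_l$. If every $a_i$ embeds in $\tau$, then
$a_1\cdots a_k\preceq\tau^k$, and $(\tau^k)^\omega=\tau^\omega$. Conversely, an
embedding of $(a_1\cdots a_k)^\omega$ in $\tau^\omega$ sends the first copy of
$a_1\cdots a_k$ below the image of the second, and hence into some finite power
$\tau^m$. Now apply (1).
\end{proof}

The next lemma goes back to Erd\H{o}s and Rado \cite{ER}. In this form it is
essentially in Altman \cite[Section~3]{Altman}.

\begin{lemma}
\label{lem:decompose}
Every $\sigma\in S(Q)$ is equivalent to a finite product of atoms. Hence every
atom that is not a letter is equivalent to $(a_1\cdots a_k)^\omega$ for some
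strictly shorter atoms $a_1,\dots,a_k$.
\end{lemma}

\begin{proof}
Let $F_0$ be the range of $\sigma$. Obtain $F_{n+1}$ from $F_n$ by adding
$(b_1\cdots b_k)^\omega$ for every non-empty list $b_1,\dots,b_k$ of distinct
members of $F_n$. Each $F_n$ is a finite set of atoms. We claim that every
sequence over $F_0$ of length $\omega^n$ is equivalent to a finite product of
members of $F_n$. This suffices, since $|\sigma|$ is a finite sum of such
lengths.

The claim is clear for $n=0$. A sequence of length $\omega^{n+1}$ consists of
$\omega$ blocks of length $\omega^n$. By induction it is equivalent to a product
$c_0c_1c_2\cdots$ with all $c_i\in F_n$. Let $b_1,\dots,b_k$ be the members of
$F_n$ that occur infinitely often among the $c_i$, and choose $m$ so that no
others occur from $c_m$ on. As $\omega$-words over the alphabet $F_n$, each of
$c_mc_{m+1}\cdots$ and $(b_1\cdots b_k)^\omega$ is a subsequence of the other.
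So our sequence is equivalent to $c_0\cdots c_{m-1}(b_1\cdots b_k)^\omega$.

Finally, if $\sigma\equiv a_1\cdots a_k$, then
$\sigma^\omega\equiv(a_1\cdots a_k)^\omega$ and
$|a_i|\le|\sigma|<|\sigma^\omega|$.
\end{proof}

\subsection{Maximal order types}

If $o(Q)=1$, then all letters are equivalent and sequences are compared by
length alone. The lengths are the non-zero ordinals below $\omega^\omega$, so we
have the following.

\begin{lemma}
\label{lem:one}
If $o(Q)=1$, then $S(Q)$ is a wqo and $o(S(Q))=\omega^\omega$. \qed
\end{lemma}

\subsubsection{Upper bounds}

\begin{proposition}
\label{prop:upper}
If $Q$ is a wqo with $o(Q)\ge2$, then $S(Q)$ is a wqo and $o(S(Q))\le g(o(Q))$.
\end{proposition}

\begin{proof}
We induct on $o(Q)$, and write $L$ for $L_{S(Q)}$. Call $X\subseteq S(Q)$
\emph{small} if it is a wqo with $o(X)<g(o(Q))$. By Lemma~\ref{lem:g}, $Q$ is
small. Let $X^\omega=\{\sigma^\omega:\sigma\in X\}$, and let $X^+$ consist of
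the sequences equivalent to a finite product of members of $X$. Choosing a
representation of each element gives $X^\omega\refl X$ and $X^+\refl X^*$. Since
$g(o(Q))$ is an epsilon number, Proposition~\ref{prop:classical} shows that
smallness is preserved by subsets, finite unions, $X\mapsto X^\omega$ and
$X\mapsto X^+$.

We show by induction on $|a|$ that $L(a)$ is small for every atom $a$. If $a$ is
a letter, then $L(a)=S(P)$ for $P=L_Q(a)$, and $o(P)<o(Q)$. If $o(P)\ge2$, this
set is small by the outer induction and Lemma~\ref{lem:g}. If not, it is empty
or has type $\omega^\omega<\varepsilon_0$.

Otherwise $a\equiv(a_1\cdots a_k)^\omega$ with shorter atoms $a_i$, so
$X=L(a_1)\cup\dots\cup L(a_k)$ is small. By Lemma~\ref{lem:decompose}, every
member of $L(a)$ is equivalent to a finite product of atoms, and these atoms
again lie in $L(a)$. If one of them is $\tau^\omega$, then by
Lemma~\ref{lem:compare}(2) some $a_i$ does not embed in $\tau$, that is,
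$\tau\in X$. Therefore
\[
  L(a)\subseteq(Q\cup X^\omega)^+,
\]
and $L(a)$ is small.

For arbitrary $\sigma\in S(Q)$, the set $L(\sigma)\subseteq L(\sigma^\omega)$ is
now small as well. So $S(Q)$ is a wqo, and the bound follows from
Proposition~\ref{prop:classical}(2).
\end{proof}

\subsubsection{Lower bounds}

It will be enough to consider an ordinal $\gamma\ge2$ as the alphabet. Let
$A(\gamma)$ be the set of atoms in $S(\gamma)$ that have a non-zero entry. It is
a wqo by Proposition~\ref{prop:upper}. We write $0^\lambda$ for the sequence of
zeros of length $\lambda$.

\begin{definition}
The \textbf{padding} of a list $a_1,\dots,a_k$ in $A(\gamma)$ is the list
$b_1,\dots,b_k$ in $A(\gamma)$ given by
\[
  b_1=(a_1\,0)^\omega,\qquad b_{i+1}=\bigl(a_{i+1}\,0^{|b_i|}\bigr)^\omega .
\]
\end{definition}

\begin{lemma}
\label{lem:padding}
Let $(b_i)$ and $(b'_j)$ be the paddings of two lists $(a_i)$ and $(a'_j)$.
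\begin{enumerate}
\item $b_i$ depends only on $a_1,\dots,a_i$, and $|b_1|<|b_2|<\cdots$.
\item If $b_i\preceq b'_j$, then $a_i\preceq a'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the definition. For (2), we have
$a_i^\omega\preceq b_i\preceq b'_j=(a'_j\,0^\lambda)^\omega$ for some $\lambda$.
By Lemma~\ref{lem:compare}(2), $a_i$ embeds in $a'_j$ or in $0^\lambda$. The
second is impossible because $a_i$ has a non-zero entry.
\end{proof}

\begin{proposition}
\label{prop:epsilon}
For every $\gamma\ge2$, the ordinal $\theta=o(A(\gamma))$ is an epsilon number.
\end{proposition}

\begin{proof}
Fix an order-reflecting map $e\colon\theta\to A(\gamma)$. Given
$0<\alpha<\omega^\theta$, write
\[
  \alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_k},\qquad
  \theta>\alpha_1\ge\dots\ge\alpha_k .
\]
Let $b_1,\dots,b_k$ be the padding of $e(\alpha_1),\dots,e(\alpha_k)$, and put
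$E(\alpha)=(b_1\cdots b_k)^\omega\in A(\gamma)$.

Suppose that $0<\beta<\alpha$, and that $\beta$ has exponents
$\beta_1\ge\dots\ge\beta_l$ and padding $b'_1,\dots,b'_l$. Comparing the normal
forms, we find $i\le\min(k,l+1)$ such that $\beta_j=\alpha_j$ for $j<i$, and
$\beta_j<\alpha_i$ for $i\le j\le l$. Then $b_i$ embeds in no $b'_j$:
\begin{itemize}
\item for $j<i$, the sequence $b'_j=b_j$ is shorter than $b_i$, by
Lemma~\ref{lem:padding}(1);
\item for $j\ge i$, we have $e(\alpha_i)\not\preceq e(\beta_j)$, and
Lemma~\ref{lem:padding}(2) applies.
\end{itemize}
By Lemma~\ref{lem:compare}(2), $E(\alpha)\not\preceq E(\beta)$. So $E$ is
order-reflecting. Since $\theta>0$, its domain has order type $\omega^\theta$.
Hence $\omega^\theta\le\theta$, and the reverse inequality holds for every
ordinal.
\end{proof}

\begin{proposition}
\label{prop:lower}
For every $\gamma\ge2$, we have $o(A(\gamma))\ge g(\gamma)$.
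\end{proposition}

\begin{proof}
We induct on $\gamma$, and use Proposition~\ref{prop:classical}(2) twice. Let
$\theta=o(A(\gamma))$, an epsilon number. For $2\le\beta<\gamma$, the letter
$\beta\in A(\gamma)$ embeds in no member of $A(\beta)\subseteq A(\gamma)$, so
$\theta>o(A(\beta))\ge g(\beta)$. The atom $1^\omega$ embeds in no letter, and
the non-zero letters form a chain of type $-1+\gamma$ in $A(\gamma)$. So
$\theta>-1+\gamma$, and hence $\theta>\gamma$ since $\theta$ is infinite. By
Lemma~\ref{lem:g}, $\theta\ge g(\gamma)$.
\end{proof}

\subsubsection{Results}

\begin{theorem}
\label{thm:main}
Let $Q$ be a non-empty wqo. Then $s^F_{\omega^\omega}(Q)$ is a wqo, and
\[
  o\bigl(s^F_{\omega^\omega}(Q)\bigr)=
  \begin{cases}
    \omega^\omega & \text{if } o(Q)=1,\\
    \bar\varepsilon(-2+o(Q)) & \text{if } o(Q)\ge2.
  \end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:one} we may assume that $\gamma=o(Q)\ge2$. An order-reflecting
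map $\gamma\to Q$, applied entry by entry, gives an order-reflecting map from
$A(\gamma)$ to the atoms of $S(Q)$. Propositions~\ref{prop:lower} and
\ref{prop:upper} now yield
\[
  g(\gamma)\le o(A(\gamma))\le o(S(Q))\le g(\gamma). \qedhere
\]
\end{proof}

\begin{remark}
This is \cite[Theorem~4.29]{CP}, except that the value given there for $o(Q)=1$
is $\omega$. That value is right for the indecomposable sequences, whose lengths
are the ordinals $\omega^n$. For arbitrary sequences it must be $\omega^\omega$,
by Lemma~\ref{lem:one}.
\end{remark}

\section{Leaf-Labelled Trees}
\label{sec:trees}

We now derive the other order-theoretic results of \cite{CP}. Let
$i^F_{\omega^\omega}(Q)$ be the suborder of indecomposable sequences in $S(Q)$.

\subsection{Correspondence with indecomposable sequences}

We use the inductive description of the tree order from
\cite[Definition~3.9]{CP}.

\begin{definition}
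The set $\Tf(Q)$ is generated by the \emph{leaves} $\cdot q$ for $q\in Q$, and
by the \emph{nodes} $\cdot(t_1,\dots,t_k)$ with $k\ge1$ \emph{children}
$t_i\in\Tf(Q)$. The relation $s\le_T t$ holds in exactly these cases:
\begin{enumerate}
\item $s=\cdot p$ and $t=\cdot q$ with $p\le q$;
\item $s$ is a leaf, $t$ is a node, and $s$ is $\le_T$ some child of $t$;
\item both are nodes, and every child of $s$ is $\le_T$ some child of $t$.
\end{enumerate}
As in \cite{CP}, put $f(\cdot q)=q$ and
$f(\cdot(t_1,\dots,t_k))=(f(t_1)\cdots f(t_k))^\omega$.
\end{definition}

\begin{proposition}
\label{prop:correspondence}
The map $f$ induces an isomorphism between $\Tf(Q)$ and
$i^F_{\omega^\omega}(Q)$ modulo equivalence.
\end{proposition}

\begin{proof}
Every $f(t)$ is an atom. We have $s\le_T t$ if and only if $f(s)\preceq f(t)$,
by induction on $t$. Indeed, for two nodes this is Lemma~\ref{lem:compare}(2). A
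letter embeds in a product exactly when it embeds in a factor, and an
$\omega$-power is too long to embed in a letter.

By Lemma~\ref{lem:decompose} and induction on length, every atom is equivalent
to some $f(t)$. If $\sigma\in S(Q)$ is indecomposable, write
$\sigma\equiv a_1\cdots a_k$ with atoms $a_j$. Lemma~\ref{lem:compare}(1) gives
$\sigma\preceq a_j\preceq\sigma$ for some $j$.
\end{proof}

\subsection{Maximal order types and widths}

The \emph{width} $w(X)$ of a wqo $X$ is the rank of the tree of finite lists of
pairwise incomparable elements, ordered by extension (see \cite{DSS}). By
Proposition~\ref{prop:classical}(2), $o(X)$ is the rank of the tree of finite
bad sequences, so $w(X)\le o(X)$. Order-reflecting maps preserve
incomparability, so $P\refl X$ implies $w(P)\le w(X)$.

\begin{theorem}
\label{thm:width}
Let $Q$ be a wqo with $o(Q)\ge2$. Each of $\Tf(Q)$, $i^F_{\omega^\omega}(Q)$ and
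$s^F_{\omega^\omega}(Q)$ is a wqo whose width and maximal order type are both
$\bar\varepsilon(-2+o(Q))$.
\end{theorem}

\begin{proof}
Let $\gamma=o(Q)$. The padding $b_1,\dots,b_k$ of a bad sequence in $A(\gamma)$
is an antichain. Indeed, for $i<j$ we have $b_i\not\preceq b_j$ by
Lemma~\ref{lem:padding}(2), and $b_j\not\preceq b_i$ by
Lemma~\ref{lem:padding}(1). Padding also preserves proper extension of lists, so
$o(A(\gamma))\le w(A(\gamma))$.

Let $X$ be any of the three orders. The proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:correspondence} give $A(\gamma)\refl X\refl S(Q)$. Hence
$X$ is a wqo and
\[
  g(\gamma)\le o(A(\gamma))\le w(A(\gamma))\le w(X)\le o(X)\le o(S(Q))
  \le g(\gamma). \qedhere
\]
\end{proof}

If $o(Q)=1$, then $\Tf(Q)$ and $i^F_{\omega^\omega}(Q)$ are chains of type
$\omega$ modulo equivalence. Their width is therefore $1$, and this case should
be excluded from the width formula in \cite[Theorem~3.27]{CP}. With that
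exception, we have recovered Theorems~3.27, 4.26 and 4.27 of \cite{CP}.

\section{Related Work and Further Questions}
\label{sec:related}

The closest work is that of Chopra and Pakhomov \cite{CP}, to whom the results
are due. The plan of the lower bound is also theirs: show that an invariant is
an epsilon number, and then that it exceeds the earlier values. They carry it
out for the width, using finite powersets. Smirnov \cite{Smirnov} argues in a
similar way for the $h$-preorder on labelled trees. Our
Lemma~\ref{lem:compare} is standard, and appears in
\cite[Sections~4.2 and~4.3]{CP}. The double induction in
Proposition~\ref{prop:upper} follows the upper bounds for trees of Friedman and
Weiermann \cite{FW} and of \cite{CP}. On sequences, the Higman bound, which
\cite{CP} also needs, makes a separate bound for finite powersets unnecessary.

The padding has two precursors. Freund \cite[Proposition~2.6]{Freund}, building
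on results of Marcone, codes a Cantor normal form by the set of pairs
$\langle i,\alpha_i\rangle$. In our coding, the length of $b_i$ takes the place
of the index $i$. Closer still is the proof sketch of
\cite[Theorem~3.28]{CP}, which uses zero-labelled paths of growing height to
reflect a notation system for $\varepsilon_\Omega$ into trees. That recursion
gives the lower bound $\varepsilon_{-2+\gamma}$, which is too small when
$\gamma=\delta+n$ with $\varepsilon_\delta=\delta$.
Proposition~\ref{prop:epsilon} starts from an arbitrary maximal linearization,
and so gives the sharp bound in every case. We have not examined whether our
argument can be formalized in weak theories, and we do not reprove the
reverse-mathematical results of \cite{CP}.

It is natural to ask what happens for longer sequences.
Proposition~\ref{prop:epsilon} needs only that the sequences form a wqo closed
under finite products and $\omega$-powers. By the theorem of Nash-Williams, it
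therefore remains valid for lengths below $\omega^\lambda$, for any limit
ordinal $\lambda$. The obstacle to a matching upper bound is
Lemma~\ref{lem:decompose}, which already fails for a constant sequence of length
$\omega^\omega$.

\end{document}
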